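# Perturbations of compact normal operators: completeness, spectral synthesis and the ordering conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the Schatten class hypothesis from Baranov's moment theorems on completeness and spectral synthesis for rank one perturbations of a compact normal operator $A$. We extend their nondegenerate case to trace class perturbations and show that the trace class is optimal. We replace his bound $(N+1)^2$ for the defect of synthesis by the sharp bound $N+1$. Finally, we settle his ordering conjecture: it holds if $s_n(A)=o(1/n)$ and fails for some $A$ with $s_n(A)\asymp 1/n$.

## 1. Known and new results

Throughout, $A$ is an injective compact normal operator on an infinite-dimensional Hilbert space $H$, with singular values $s_n(A)$. Let $T$ be the set of reciprocals of its eigenvalues, so that $A=\sum_{t\in T}t^{-1}P_t$ with orthogonal projections $P_t$. We write $(a\otimes b)x=\langle x,b\rangle a$.

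Let $L$ be compact and let $\mathcal M$ be a closed invariant subspace. Its *spectral part* $\mathcal E(\mathcal M)$ is the closed span of the root vectors of $L$ in $\mathcal M$. The operator $L$ is *complete* if $\mathcal E(H)=H$. It *admits spectral synthesis* if $\mathcal E(\mathcal M)=\mathcal M$ for every $\mathcal M$.

For $L=A+a\otimes b$ put
$$w_t=\langle P_ta,b\rangle,\qquad m_0=1+\sum_t w_tt,\qquad m_j=\sum_t w_tt^{j+1}\quad(j\ge1).$$
For an integer $N\ge0$, consider the condition
$$\sum_t|w_t||t|^{N+1}<\infty,\qquad m_j=0\ \ (0\le j<N),\qquad m_N\ne0. \tag{M$_N$}$$

### Previous results

Let $S$ be compact and $I+S$ invertible. By Keldysh's theorem, $A(I+S)$ is complete if $A$ lies in a Schatten class and its spectrum lies on finitely many rays. By Matsaev's theorem, it is complete if $A$ is selfadjoint and $S$ lies in the Matsaev ideal, which contains all Schatten classes. See [6, Ch. V] and [4].

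Baranov [1] removed the restrictions on the location of the spectrum for rank one perturbations. Assuming that **$A$ lies in a Schatten class** and that (M$_N$) holds, he proved the following.

* The root vectors of $L$, and those of $L^*$, span subspaces of codimension at most $N$ [1, Theorem 2.1].
* If $N=0$ and one of $a,b$ is cyclic and lies in $\operatorname{Ran}A$, then $L$ admits spectral synthesis [1, Theorem 2.3].
* If one of $a,b$ is cyclic, then $\dim(\mathcal M\ominus\mathcal E(\mathcal M))\le(N+1)^2$ for every $\mathcal M$ [1, Theorem 2.4].

The later completeness results in [3] keep the Schatten hypothesis, in the form of finite order.

Baranov also conjectured [1, §2.4] that, for rank one perturbations with $L$ and $L^*$ complete, the invariant subspaces with a given spectral part are totally ordered by inclusion. He proved this for cyclic $b$ when $A$ is selfadjoint, when $T$ is the zero set of an entire function of zero exponential type, and when $T$ lies in a strip or an angle and satisfies a growth restriction. Non-ordered *nearly invariant* subspaces of a Cauchy–de Branges space of order 2 were constructed in [2]. That example predates the conjecture and does not decide it.

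I know of no stronger results on these questions.

### New results

We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The operator $A$ is arbitrary unless stated otherwise.

**Theorem A.**

1. Let $L=A+XY^*$, where $X,Y$ are Hilbert–Schmidt operators from a Hilbert space into $H$, and put $w_t=Y^*P_tX$. If $\sum|t|\,\|w_t\|_2<\infty$ and $I+\sum tw_t$ is invertible, then $L$ and $L^*$ are complete.
2. If $S$ is of trace class and $I+S$ is invertible, then $A(I+S)$ and $(I+S)A$ admit spectral synthesis.

**Theorem B.** Let $\mathfrak S$ be a symmetrically normed ideal whose norm is not equivalent to the trace norm, for example $\mathfrak S_p$ with $p>1$. For every $\varepsilon\in(0,1)$ there exist $A$ and $S\in\mathfrak S$ with $\|S\|_{\mathfrak S}<\varepsilon$ such that $A(I+S)$ has no eigenvalues.

**Theorem C.** Let $L=A+a\otimes b$ satisfy (M$_N$).

1. The root vectors of $L$, and those of $L^*$, span subspaces of codimension at most $N$. If $b\notin\operatorname{Ran}A$, then $L$ is complete. If $a\notin\operatorname{Ran}A$, then $L^*$ is complete.
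2. Every invariant subspace satisfies $\dim(\mathcal M\ominus\mathcal E(\mathcal M))\le N+1$. The bound improves to $N$ if $a$ or $b$ lies in $\operatorname{Ran}A$. Invariant subspaces with the same spectral part are totally ordered.
3. For every $N\ge0$, the value $N+1$ is attained in an example where $A$ is selfadjoint and of trace class, $a$ is cyclic, and $L,L^*$ are complete.

**Theorem D.** Let $k\ge2$ be an integer and put $\mathcal N(r)=\sum_{t\in T}\log^+(r/|t|)$.

1. Suppose that $\liminf_{r\to\infty}r^{-k/2}\mathcal N(r)=0$, which holds if $s_n(A)=o(n^{-2/k})$. Let $L$ be any rank one perturbation of $A$. Then among any $k$ invariant subspaces with the same spectral part, one lies in the closed span of the others.
2. There is an $A$ with $s_n(A)\asymp n^{-2/k}$, and there are cyclic vectors $a,b$, such that $L=A+a\otimes b$ and $L^*$ are complete and the conclusion of part 1 fails.

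For $k=2$, part 2 disproves the conjecture. Part 1 contains Baranov's zero exponential type case, by Jensen's formula, and needs neither completeness nor cyclicity. It does not contain his selfadjoint, strip and angle cases.

### Credit for the methods

The analytic tool, Lemma 2, is not new. It rests on theorems of Tolsa and of Nazarov, Treil and Volberg. Its Hilbert space valued form, with the same Gaussian argument, appears in work of Guo, Jiang, Wang and Zhu on the existence of invariant subspaces [8, Lemma 2.4]. Closely related to Lemma 3 is Nazarov's removal of the growth hypothesis from Keldysh's theorem on zeros of Cauchy sums; see [5].

The proof of D(1) combines de Branges' ordering argument, as used in [1, 2], with the Denjoy–Carleman–Ahlfors method. D(2) follows the idea of Hamburger and Nikolski [11] of embedding a Volterra operator in a complete one. Theorem B is in the spirit of Herrero's approximation by nilpotents [9].

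## 2. Preliminaries

### Resolvents

For compact $L$ put
$$F_{x,y}(z)=\langle(I-zL)^{-1}x,y\rangle .$$
This function is meromorphic, with Taylor coefficients $\langle L^nx,y\rangle$ at $0$.

Let $Q_\lambda$ be the Riesz projection of an eigenvalue $\lambda\neq0$. The resolvent set is connected, so $Q_\lambda\mathcal M\subset\mathcal M$ for every invariant $\mathcal M$. Let $\mathcal M^\circ$ be the closed span of all the $Q_\lambda\mathcal M$. Then $\mathcal M^\circ\subset\mathcal E(\mathcal M)$, with equality if $\ker L=0$. Subspaces with the same spectral part have the same $\mathcal M^\circ$.

**Lemma 1.** $F_{x,y}$ is entire if and only if $y\perp Q_\lambda L^nx$ for all $\lambda\ne0$ and $n\ge0$. In particular, it is entire if $x\in\mathcal M$ and $y\perp\mathcal M^\circ$.

*Proof.* The principal part of $\zeta^{-1}F_{x,y}(1/\zeta)=\langle(\zeta-L)^{-1}x,y\rangle$ at $\lambda$ has coefficients $\langle(L-\lambda)^nQ_\lambda x,y\rangle$, $n\ge0$. ∎

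Put
$$\kappa_t(z)=\frac{t}{t-z},\qquad R=R(z)=(I-zA)^{-1}=\sum_t\kappa_t(z)P_t .$$
Note that $z\kappa_t=t(\kappa_t-1)$, and hence $zAR=R-I$.

For $L=A+XY^*$ let $D(z)=I-zY^*RX$. If $z\notin T$ and $D(z)$ is invertible, direct multiplication gives
$$(I-zL)^{-1}=R+zRXD^{-1}Y^*R,\qquad (I-zL)^{-1}X=RXD^{-1}. \tag{1}$$
For $L=A+a\otimes b$, write $\beta(z)=1-z\langle Ra,b\rangle$. Then
$$F_{x,y}=\langle Rx,y\rangle+\frac{z\langle Rx,b\rangle\langle Ra,y\rangle}{\beta},\qquad F_{a,y}=\frac{\langle Ra,y\rangle}{\beta},\qquad F_{x,b}=\frac{\langle Rx,b\rangle}{\beta}. \tag{2}$$
Given vectors $x_i,y_j$, put $\epsilon_{ij}=\langle Rx_i,y_j\rangle$. By (2), the matrix $(F_{x_i,y_j}-\epsilon_{ij})$ has rank at most one. So if $F_{x_i,y_j}=0$ for all $i\ne j$, then
$$(F_{x_i,y_i}-\epsilon_{ii})(F_{x_j,y_j}-\epsilon_{jj})=\epsilon_{ij}\epsilon_{ji}\qquad(i\ne j). \tag{3}$$

### Cauchy sums

A *Cauchy sum* is a function $\Phi=\sum_{t\in T}v_t\kappa_t$, where the $v_t$ lie in a Hilbert space and $\sum\|v_t\|<\infty$. A finite list of Cauchy sums is a Cauchy sum with values in the direct sum.

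If $X,Y$ are Hilbert–Schmidt, then $Y^*RX$ is a Cauchy sum with values in the Hilbert–Schmidt class, because
$$\sum_t\|Y^*P_tX\|_2\le\sum_t\|P_tY\|_2\|P_tX\|_2\le\|Y\|_2\|X\|_2 .$$
Regarding vectors as operators $\mathbb C\to H$, we see that $\langle Rx,y\rangle$, $Y^*Rx$ and the functional $y^*RX=\langle RX\,\cdot\,,y\rangle$ are also Cauchy sums.

The residue theorem gives the following partial fraction principle.

**(PF)** Let $f$ be meromorphic with only simple poles, all in $T$. Suppose $f\to0$ uniformly on a sequence of circles $|z|=r_n\to\infty$. If the numbers $v_t=-t^{-1}\operatorname{Res}_tf$ are absolutely summable, then $f=\sum v_t\kappa_t$.

For a Cauchy sum $\Phi$ put
$$\Omega_r=\{r\le|z|\le2r\},\qquad \Phi_r=\sum_{r/2\le|t|\le4r}v_t\kappa_t,\qquad \mu(r)=\sum_{r/2\le|t|\le4r}\|v_t\| .$$
Then $\mu(r)\to0$ and $\sum_j\mu(2^j)<\infty$. The kernels omitted from $\Phi_r$ are bounded by $2$ on $\Omega_r$, and each fixed kernel tends to $0$ at infinity. Dominated convergence and the local integrability of $1/|z|$ give
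$$\sup_{\Omega_r}\|\Phi-\Phi_r\|\to0,\qquad \iint_{\Omega_r}\|\Phi_r\|\,dx\,dy\le Cr^2\mu(r). \tag{4}$$

**Lemma 2.** There is an absolute constant $C$ with the following property. Let $\Gamma\subset\mathbb C$ be a continuum of diameter $d>0$, and let $G(z)=\sum_j u_j/(z-z_j)$ be a finite sum with coefficients in a Hilbert space. Then $\|G(z)\|\le Cd^{-1}\sum\|u_j\|$ for some $z\in\Gamma\setminus\{z_j\}$.

*Proof.* We use three published facts, all with absolute constants. They are also presented in [13].

* The analytic capacity of a continuum satisfies $\gamma(\Gamma)\ge d/4$.
* A compact set $\Gamma$ carries a positive measure $\sigma_0$ of mass at least $c\gamma(\Gamma)$ such that every disc of radius $r$ has measure at most $r$, and the truncated Cauchy operators $\mathcal C_\epsilon$ have norm at most $1$ on $L^2(\sigma_0)$ [12].
* For such a measure, $\sigma_0\{|\mathcal C_\epsilon\nu|>\lambda\}\le C\|\nu\|/\lambda$ for all finite complex measures $\nu$ and all $\epsilon,\lambda>0$ ([10]; [13, Ch. 2]).

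Let $\sigma$ be $\sigma_0$ normalized to have mass one. It has no atoms. Letting $\epsilon\to0$ and integrating the weak type bound, we get for scalars $c_j$
$$\int\Big|\sum_j\frac{c_j}{z-z_j}\Big|^{1/2}d\sigma(z)\le C\Big(d^{-1}\sum_j|c_j|\Big)^{1/2}.$$
Take $c_j=\langle u_j,\xi\rangle$, where $\xi$ is a standard complex Gaussian vector in the span of the $u_j$. The expectation of $|\langle u,\xi\rangle|^p$ is $\|u\|^p$ times a constant depending only on $p$. Taking expectations and using Jensen's inequality gives $\int\|G\|^{1/2}d\sigma\le C(d^{-1}\sum\|u_j\|)^{1/2}$. ∎

**Lemma 3.** Let $\Phi$ be a Cauchy sum, $F$ an entire function, $n\ge0$ an integer and $\delta>0$. Suppose that
$$|F(z)|\le C|z|^n\|\Phi(z)\|\quad\text{whenever } z\notin T,\ |z|\ge1,\ \|\Phi(z)\|<\delta .$$
Then $F$ is a polynomial of degree less than $n$. For $n=0$ this means $F=0$.

*Proof.* Write $F=p+z^ng$ with $\deg p<n$ and $g$ entire. Suppose $g\ne0$. By the maximum principle, $\{|g|>c\}$ has an unbounded component for some $c>0$. For every large $r$, this component contains an arc in $\Omega_r$ of diameter at least $r$.

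Apply Lemma 2 to $\Phi_r$ on this arc. It gives a point $z_r\notin T$ of the arc with $\|\Phi_r(z_r)\|\le C\mu(r)$. By (4), $\Phi(z_r)\to0$. The hypothesis then gives $g(z_r)\to0$, a contradiction. ∎

## 3. Proof of Theorem A

**Part 1.** Put $D_\infty=I+\sum tw_t$. Then $D_\infty-D(z)=\sum tw_t\kappa_t(z)$ is a Cauchy sum. Wherever its norm is small enough, $\|D(z)^{-1}\|\le2\|D_\infty^{-1}\|$.

Let $y\perp H^\circ$. By Lemma 1 and (1), the function $F_{Xg,y}=\langle RXD^{-1}g,y\rangle$ is entire for every $g$. Lemma 3, with $n=0$ and $\Phi=(D_\infty-D,\ y^*RX)$, shows that it vanishes.

Since $D$ is invertible near $0$, we get $y^*RX=0$ there. By (1),
$$F_{y,y}=\langle Ry,y\rangle=\sum_t\|P_ty\|^2\kappa_t .$$
This function is entire, so $y=0$. Thus $L$ is complete. The operator $L^*=A^*+YX^*$ satisfies the same hypotheses.

**Part 2.** The two operators are similar, so it suffices to treat $L=A(I+S)$. Write $S=ZY^*$ with $Z,Y$ Hilbert–Schmidt, and take $X=AZ$. Then $zRX=(R-I)Z$, so
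$$D=I+Y^*Z-Y^*RZ,\qquad F_{x,x}=\langle Rx,x\rangle+(x^*RZ-x^*Z)\,D^{-1}\,Y^*Rx .$$
The operator $I+Y^*Z$ is invertible because $I+ZY^*$ is.

Let $x\in\mathcal M\ominus\mathcal M^\circ$, so that $F_{x,x}$ is entire. Put $\Phi=(\langle Rx,x\rangle,\ x^*RZ,\ Y^*Rx,\ Y^*RZ)$. Wherever $\|\Phi\|$ is small, $|F_{x,x}|\le C\|\Phi\|$. By Lemma 3, $\|x\|^2=F_{x,x}(0)=0$. Hence $\mathcal M=\mathcal M^\circ$. ∎

## 4. Proof of Theorem C

Using $z\kappa_t=t(\kappa_t-1)$ and induction on $j$, we obtain
$$z^j\beta(z)=m_j-\sum_tw_tt^{j+1}\kappa_t(z), \tag{5}$$
provided that $\sum|w_t||t|^{j+1}<\infty$ and $m_i=0$ for $i<j$. In parts 1 and 2, Lemma 3 is applied to the list $\Phi$ consisting of $m_N-z^N\beta$ and the matrix elements of $R$ that occur. Thus $|1/\beta|\le C|z|^N$ wherever $\|\Phi\|$ is small.

**Part 1.** Let $y\perp H^\circ$. By (2) and Lemma 3, $F_{a,y}$ is a polynomial of degree less than $N$. If it vanishes, then $F_{y,y}=\langle Ry,y\rangle$ by (2), and $y=0$ as in Section 3. Hence $\dim(H^\circ)^\perp\le N$.

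If this $L^*$-invariant space is nonzero, it contains a vector $y\neq0$ with $L^*y=\bar\lambda y$. Since $F_{y,y}=\|y\|^2/(1-\lambda z)$ is entire, $\lambda=0$. Thus $0\ne A^*y=-\langle y,a\rangle b$, and $b\in\operatorname{Ran}A^*=\operatorname{Ran}A$. The statements about $L^*$ follow by symmetry.

**Part 2.** Let $P$ be the orthogonal projection onto $\mathcal K=\mathcal M\ominus\mathcal M^\circ$, and let $V=PL|_{\mathcal K}$. Since $\mathcal M^\circ$ is invariant,
$$PL^nx=V^nPx\qquad(x\in\mathcal M). \tag{6}$$
For $x,y\in\mathcal K$, the function $F_{x,y}$ is therefore entire with Taylor coefficients $\langle V^nx,y\rangle$. By (2), $|F_{x,y}|\le C|z|^{N+1}\|\Phi\|$ wherever $|z|\geq1$ and $\|\Phi\|$ is small. Lemma 3 gives $V^{N+1}=0$.

If $a=Aa'$, then $z\langle Ra,y\rangle=\langle Ra',y\rangle-\langle a',y\rangle$. This saves one power of $z$ and gives $V^N=0$. The case $b=A^*b'$ is the same.

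Next, $\dim\ker V\le1$. Indeed, orthonormal vectors $x_1,x_2\in\ker V$ would give $F_{x_i,x_j}=\delta_{ij}$. By (3) with $y_j=x_j$, we would have $(1-\epsilon_{11})(1-\epsilon_{22})=\epsilon_{12}\epsilon_{21}$ identically. This is impossible, because by (4) the Cauchy sum $(\epsilon_{ij})$ takes arbitrarily small values.

So $V$ is a single nilpotent Jordan block of size at most $N+1$, or at most $N$ in the special case. Since $\mathcal M^\circ\subset\mathcal E(\mathcal M)$, the bounds follow.

Now let $\mathcal M_1,\mathcal M_2$ have the same spectral part, and let $\mathcal M$ be their closed span. Then $\mathcal M^\circ=\mathcal M_1^\circ=\mathcal M_2^\circ$. The spaces $\mathcal M_i\ominus\mathcal M^\circ$ are invariant under the Jordan block $V$, so one contains the other.

**Part 3.** Put
$$T_0=\{-1,\dots,-N\},\qquad T_1=\{2,8,32,\dots\},\qquad T_2=\{1,4,16,\dots\}.$$
Let $T$ be their union, and let $A=\operatorname{diag}(1/t)$ on $\ell^2(T)$. Define
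$$U(z)=\prod_{j\ge1}\frac{1-z/4^j}{1-2z/4^j},\qquad p(z)=\prod_{j=1}^N\Big(1+\frac zj\Big),\qquad \varphi(z)=1+\sum_{t\in T_1}e^{-t}\frac{z}{z-t}.$$
Telescoping gives $U(z)U(2z)=1/(1-z)$. Hence
$$U(4z)=\frac{1-z}{1-2z}\,U(z)=\Big(\frac12+O(1/z)\Big)U(z).$$
It follows that $U\to0$ on the circles $|z|=3\cdot2^n$, and that $\operatorname{Res}_tU=O(t^{1/2})$ for $t\in T_1$. On these circles and on $T_0\cup T_2$ we have $|z/(z-t)|\le3$ for $t\in T_1$, so $|\varphi-1|\le1/2$ there.

Set $\beta=\varphi/p$ and $W(z)=\varphi(z)U(2z)$. Since $U(2z)$ vanishes on $T_1$, the poles of $W$ are exactly the points of $T_2$. By (PF),
$$U=\sum_{T_1}u_t\kappa_t,\qquad W=\sum_{T_2}v_t\kappa_t,\qquad \frac{1-\beta}{z}=\sum_{T_0\cup T_1}w_t\kappa_t .$$
The coefficients are real and nonzero. They satisfy $u_t,v_t=O(t^{-1/2})$ and $w_t=O(e^{-t})$.

Define vectors in $\ell^2(T)$ by the following table, with the one exception that $x_1=-p(1)/v_1$.

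| | $a_t$ | $b_t$ | $x_t$ | $y_t$ |
|---|---|---|---|---|
| $t\in T_0$ | $w_t$ | $1$ | $0$ | $0$ |
| $t\in T_1$ | $t^{1/4}w_t$ | $t^{-1/4}$ | $t^{1/4}u_t$ | $0$ |
| $t\in T_2$ | $t^{-1/4}$ | $0$ | $0$ | $t^{1/4}v_t$ |

Then $\beta=1-z\langle Ra,b\rangle$. On our circles every Cauchy sum tends to $0$, by dominated convergence, while $|z^N\beta|\asymp1$. So (5) shows that (M$_N$) holds.

All $a_t$ are nonzero, so $a$ is cyclic. Also $a,b\notin\operatorname{Ran}A$. Hence $\ker L=0$, and $L,L^*$ are complete by part 1.

By (2),
$$F_{x,y}=-\frac{p(1)}{1-z}+\frac{zUW}{\beta}=\frac{zp(z)-p(1)}{1-z},$$
a polynomial of degree exactly $N$. Let $\mathcal M$ be the closed span of the vectors $L^nx$. By Lemma 1, $y\perp\mathcal M^\circ=\mathcal E(\mathcal M)$. So (6) gives $\langle V^NPx,y\rangle=\langle L^Nx,y\rangle\ne0$. Since $V$ is nilpotent, $\dim\mathcal K\ge N+1$. ∎

## 5. Proof of Theorem D(1)

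Write $M(r,F)=\max_{|z|=r}|F|$. We use the Carleman–Tsuji inequality [14, Theorem III.68] in the following form. Let $F$ be a nonconstant entire function, and let $\theta(s)$ be the angular measure of $\{|F|>1\}$ on $|z|=s$. Put $\theta^*(s)=\infty$ if $|F|>1$ on the whole circle, and $\theta^*(s)=\theta(s)$ otherwise. Then, for some $r_0$ and all large $r$,
$$\log\log M(r,F)\ge\pi\int_{r_0}^{r/2}\frac{ds}{s\,\theta^*(s)}-O(1). \tag{7}$$

Suppose that $\mathcal M_1,\dots,\mathcal M_k$ have the same spectral part and none lies in the closed span of the others. Choose $x_j\in\mathcal M_j$ and $y_j$ with $y_j\perp\mathcal M_i$ for $i\ne j$ and $\langle x_j,y_j\rangle=2$. Then $F_{x_i,y_j}=0$ for $i\ne j$. The spaces $\mathcal M_i^\circ$ coincide, so $F_j:=F_{x_j,y_j}$ is entire by Lemma 1, and $F_j(0)=2$.

Put $\Phi=(\epsilon_{ij})$. If some $F_i$ were constant, (3) would give $|F_j|\le2\|\Phi\|$ for $j\ne i$ wherever $\|\Phi\|<1/2$. Then $F_j=0$ by Lemma 3, which is false. So all the $F_j$ are nonconstant.

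**Lower bound.** By (3), wherever $\|\Phi\|\le1/2$, at most one of the $|F_j|$ exceeds $1$. Let $e(s)$ be the angular measure of $\{\|\Phi\|>1/2\}$ on $|z|=s$. By (4) and Chebyshev's inequality, $\int_r^{2r}e(s)\,ds/s\le C\mu(r)$ for large $r$. Hence $\int_1^\infty e(s)\,ds/s<\infty$.

Let $\theta_j,\theta_j^*$ correspond to $F_j$. We claim that
$$\sum_{j=1}^k\frac{\pi}{\theta_j^*(s)}\ge\frac{k^2}{2}-k^4e(s). \tag{8}$$
This is trivial if $e(s)>k^{-2}$, so assume $e(s)\le k^{-2}$. If $|F_i|>1$ on the whole circle for some $i$, then $\theta_j^*\le e(s)\le k^{-2}$ for $j\ne i$, and (8) holds. Otherwise $\sum\theta_j^*\le2\pi+ke(s)$. By Cauchy–Schwarz the left side is then at least $\pi k^2/(2\pi+ke(s))$, and (8) holds again.

Summing (7) over $j$ and using (8), we obtain
$$\max_j\log M(r,F_j)\ge c\,r^{k/2}\quad\text{for all large }r. \tag{9}$$

**Upper bound.** Formula (2) expresses each $F_j$ through $z$ and four scalar Cauchy sums. By (4), for large $r$ there is $s\in[2r,4r]$ such that the moduli of all these sums have means $O(1)$ on $|z|=s$. Their poles are simple and lie in $T$. So their Nevanlinna characteristics $\mathcal T(s,\cdot)$ are at most $\mathcal N(s)+O(1)$.

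The standard rules for sums, products and reciprocals [7, Ch. 1] give $\mathcal T(s,F_j)\le4\mathcal N(4r)+O(\log r)$. Therefore
$$\log M(r,F_j)\le3\mathcal T(s,F_j)\le12\,\mathcal N(4r)+O(\log r).$$
Together with (9), this contradicts the hypothesis on $\mathcal N$. ∎

## 6. Proof of Theorem D(2)

### Step 1. Functions growing in disjoint sectors

Put $\rho=k/2$ and
$$\Delta(z)=(1-z^2)\cosh(z^\rho),\qquad h(z)=|\operatorname{Re}z^\rho|,\qquad \Gamma_n=\{|z|^\rho=\pi n\}\quad(n\ge1).$$
Neither $\Delta$ nor $h$ depends on the branch of $z^\rho$, and $\Delta$ is entire. Its zero set $T_0$ consists of $\pm1$ and the solutions of $z^k=-\pi^2(n+\frac12)^2$, $n\ge0$. The zeros are simple and $|\Delta'(t)|\asymp|t|^{\rho+1}$. Consequently $\sum_{T_0}1/|\Delta'(t)|<\infty$. On the circles $\Gamma_n$ we have $|\Delta(z)|\asymp|z|^2e^{h(z)}$.

Let $E_\alpha(z)=\sum_{n\ge0} z^n/\Gamma(1+\alpha n)$ be the Mittag-Leffler function, and put
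$$f_j(z)=E_{1/\rho}(e^{-2\pi ij/k}z),\qquad j=1,\dots,k .$$
For $k=2$ these are $e^{-z}$ and $e^z$. By the classical asymptotics of $E_\alpha$ (see [7]), $|f_j|=\rho e^h+O(1)$ in the sector $|\arg z-2\pi j/k|\le\pi/k$, and $f_j$ is bounded outside that sector.

The points of $T_0\setminus\{\pm1\}$ lie on the boundaries of the sectors, where $h=0$. So each $f_j$ is bounded on $T_0$. Moreover,
$$\frac1\Delta,\qquad \frac{f_j}{\Delta},\qquad \frac{zf_if_j}{\Delta}\ \ (i\ne j)\qquad\text{tend to $0$ uniformly on }\Gamma_n. \tag{10}$$

### Step 2. Two uniqueness sets

For $\nu=1,2$ and $l\ge1$, put $n_l=2^{k+5+l}$ and define $r_{\nu l}>0$ by $r_{\nu l}^\rho=\pi(2^l+\nu/5)$. Let
$$T_{\nu l}=\{t:\ t^{n_l}=r_{\nu l}^{n_l}\},\qquad T_\nu=\bigcup_lT_{\nu l},\qquad d_t=|t|^{-1}n_l^{-1/2}\quad(t\in T_{\nu l}).$$
Then $\sum d_t^2<\infty$.

**Claim.** Let $g$ be entire with $\log M(r,g)\le2r^\rho$ for large $r$. If $\sum_{t\in T_\nu}|td_tg(t)|^2<\infty$ for $\nu=1$ or for $\nu=2$, then $g=0$.

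To prove this, write $g=\sum g_mz^m$ and fix $m$. For $n_l>m$,
$$\frac1{n_l}\sum_{t\in T_{\nu l}}t^{-m}g(t)=g_m+\sum_{s\ge1}g_{m+sn_l}\,r_{\nu l}^{sn_l}.$$
By Cauchy–Schwarz, the left side has modulus at most $(\sum_{T_{\nu l}}|td_tg(t)|^2)^{1/2}$, which tends to $0$. By Cauchy's estimates, the last sum has modulus at most $2^{1-n_l}M(2r_{\nu l},g)$. For large $l$ this is at most $2^{1-n_l}\exp(\pi2^{\rho+2+l})$, which also tends to $0$. So $g_m=0$, proving the claim.

Let $T=T_0\cup T_1\cup T_2$, a disjoint union, and let $A=\operatorname{diag}(1/t)$ on $\ell^2(T)$. The number of $t\in T$ with $|t|\le r$ is comparable to $r^\rho$. Hence $s_n(A)\asymp n^{-2/k}$.

For $z\in\Gamma_n$ and $t\in T$ we have $\big||z|^\rho-|t|^\rho\big|\ge\pi/5$, and so $|\kappa_t(z)|\le C|z|^\rho$. Thus
$$\text{every Cauchy sum is }O(|z|^\rho)\text{ on the circles }\Gamma_n. \tag{11}$$

### Step 3. The operator

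For small numbers $\eta_t>0$, $t\in T_1\cup T_2$, define
$$\varphi_\nu(z)=\prod_{t\in T_\nu}\Big(1+\frac{\eta_tz}{z-t}\Big),\qquad \beta=\frac{\varphi_1\varphi_2}{\Delta},\qquad U_j=\frac{\varphi_2f_j}{\Delta},\qquad W_j=\frac{\varphi_1f_j}{\Delta}.$$
For each fixed $t$, the function $z/(z-t)$ is bounded on $(T\cup\bigcup\Gamma_n)\setminus\{t\}$. We may therefore require
$$\sum_{t\ne z}\eta_t\Big|\frac z{z-t}\Big|\le\frac12\qquad\text{for all } z\in T\cup\bigcup_n\Gamma_n .$$
At these points each product $\varphi_\nu$, with its singular factor omitted if there is one, has modulus in $[1/2,2]$. For $t\in T$ put
$$w_t=t^{-2}\operatorname{Res}_t\beta\ne0,\qquad u_{jt}=-t^{-1}\operatorname{Res}_tU_j,\qquad v_{jt}=-t^{-1}\operatorname{Res}_tW_j .$$
For $t\in T_1\cup T_2$ these numbers are bounded by $C_t\eta_t$, with $C_t$ independent of the choice of the $\eta$'s. Decreasing the $\eta_t$, we may assume that they are bounded by $d_t^2$. On $T_0$ they are absolutely summable by Step 1. Since $\beta(0)=1$, (10) and (PF) give
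$$\beta=1-z\sum_t w_t\kappa_t,\qquad U_j=\sum_t u_{jt}\kappa_t,\qquad W_j=\sum_t v_{jt}\kappa_t .$$

For $t\in T_0$ choose $c_t$ with $c_t^2=1/\Delta'(t)$. Define $a,b,x_j,y_j\in\ell^2(T)$ as follows.

| | $a_t$ | $\overline{b_t}$ | $x_{jt}$ | $\overline{y_{jt}}$ |
|---|---|---|---|---|
| $t\in T_0$ | $\varphi_1(t)c_t/t$ | $\varphi_2(t)c_t/t$ | $-c_tf_j(t)$ | $-c_tf_j(t)$ |
| $t\in T_1$ | $d_t$ | $w_t/d_t$ | $0$ | $v_{jt}/d_t$ |
| $t\in T_2$ | $w_t/d_t$ | $d_t$ | $u_{jt}/d_t$ | $0$ |

All $a_t$ and $b_t$ are nonzero, so $a$ and $b$ are cyclic. By construction,
$$1-z\langle Ra,b\rangle=\beta,\qquad\langle Rx_j,b\rangle=U_j,\qquad\langle Ra,y_j\rangle=W_j .$$
For $L=A+a\otimes b$, formula (2) becomes
$$F_{x_i,y_j}(z)=\sum_{t\in T_0}\frac{f_i(t)f_j(t)}{\Delta'(t)}\kappa_t(z)+\frac{zf_i(z)f_j(z)}{\Delta(z)}. \tag{12}$$
The residues cancel, so all these functions are entire. For $i\ne j$ they vanish, by (10) and (PF).

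For $i=j$, take $z\in\Gamma_n$ with $\arg z=2\pi j/k$. The last term of (12) then has modulus comparable to $e^{|z|^\rho}/|z|$, while the sum is $O(|z|^\rho)$ by (11). So $F_{x_j,y_j}\ne0$.

### Step 4. Completeness

Let $y\perp H^\circ$. Then $g=F_{a,y}=\langle Ra,y\rangle/\beta$ is entire. By (11), $|g(z)|\le C|z|^{\rho+2}e^{|z|^\rho}$ on $\Gamma_n$. The maximum principle gives $\log M(r,g)\le2r^\rho$ for large $r$. Comparing residues, we find
$$g(t)=-\frac{\overline{y_t}}{t\,\overline{b_t}}\qquad(t\in T).$$
In particular $|td_tg(t)|=|y_t|$ on $T_2$. The claim gives $g=0$, and hence $y=0$. So $L$ is complete.

Now suppose $Q_\lambda x=0$ for all $\lambda\ne0$. Then $g=F_{x,b}=\langle Rx,b\rangle/\beta$ is entire and satisfies the same growth bound. Here $g(t)=-x_t/(ta_t)$ on $T$. The claim for $T_1$ gives $x=0$. Thus the ranges of the $Q_\lambda^*$ span a dense subspace, so $L^*$ is complete. It also follows that $\ker L=0$.

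### Step 5. The subspaces

Put
$$\mathcal E_0=\overline{\operatorname{span}}\{Q_\lambda L^nx_i:\ \lambda\ne0,\ n\ge0,\ 1\le i\le k\},\qquad \mathcal M_j=\overline{\operatorname{span}}\big(\mathcal E_0\cup\{L^nx_j:n\ge0\}\big).$$
Each $\mathcal M_j$ is invariant, and $\mathcal M_j^\circ=\mathcal E_0$. Since $\ker L=0$, they all have spectral part $\mathcal E_0$.

The functions (12) are entire, so $y_j\perp\mathcal E_0$ by Lemma 1. They vanish for $i\ne j$, so $y_j\perp\mathcal M_i$ for $i\ne j$. Since $F_{x_j,y_j}\ne0$, the vector $y_j$ is not orthogonal to $\mathcal M_j$. Hence no $\mathcal M_j$ lies in the closed span of the others. ∎

## 7. Proof of Theorem B

Let $\omega(m)$ be the $\mathfrak S$-norm of an orthogonal projection of rank $m$, with the usual normalization $\omega(1)=1$. Then $\omega(m)=o(m)$. Otherwise subadditivity would give $\omega(m)\ge cm$ for all $m$. Averaging a positive diagonal matrix over cyclic permutations would then give $\|\cdot\|_{\mathfrak S}\ge c\|\cdot\|_1$, contrary to the hypothesis.

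Let $J_n$ be the nilpotent shift on $\mathbb C^n$.

**Lemma 4.** Let $B$ be a $d\times d$ matrix with spectrum in the open unit disc, and let $\delta>0$. Then for some $n'\ge1$ there is a nilpotent matrix $B'$ with $\|B'-B\oplus J_{n'}\|_{\mathfrak S}<\delta$.

*Proof.* After an arbitrarily small perturbation we may assume that $B$ has distinct eigenvalues $\lambda_1,\dots,\lambda_d$. Let $p(z)=\prod(z-\lambda_i)$, and fix a cyclic vector $u$ with $\|u\|<\delta/3$.

The function $g(z)=-\sum\log(1-\lambda_i/z)$ is analytic near $\{|z|\ge1\}\cup\{\infty\}$ and vanishes at $\infty$. Choose $G\ge1$ with $|g|\le G$ for $|z|\geq 1$. Fix an integer $m\ge6G$ with $3G\omega(m)/m<\delta/3$.

Let $q=q_n$ be the polynomial part of $z^ne^{g/m}$. It is monic of degree $n$, and $q/z^n\to e^{g/m}$ uniformly on $|z|\ge1$. So for large $n$,
$$|q/z^n-1|\le3G/m\le1/2\qquad(|z|\ge1). \tag{13}$$
Since $p=z^de^{-g}$, we also have
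$$\max_{|z|=1}|pq^m-z^{nm+d}|\to0\qquad(n\to\infty). \tag{14}$$

Every polynomial $f$ of degree less than $nm+d$ has a unique expansion
$$f=\sum_{j=0}^mr_jq^j,\qquad \deg r_j<n\ \ (j<m),\qquad \deg r_m<d .$$
Let $|\cdot|_2$ be the $L^2$ norm on the unit circle. Give the space of these polynomials the Hilbert norm
$$\|f\|^2=\|r_m(B)u\|^2+\sum_{j<m}|r_j|_2^2 .$$
This identifies it with $\mathbb C^d\oplus\mathbb C^{nm}$.

We claim that $\|f\|\le C|f|_2$, with $C$ independent of $n$. Consider a division $f=qf_1+r$ with $\deg r<n$. By (13), $q$ has no zeros in $|z|\ge1$, so $f_1$ and $r/q$ are orthogonal on the circle. Hence $|f_1|_2\le2|f|_2$ and $|r|_2\le3|f|_2$. Iterating $m$ times proves the claim.

Let $\ell(f)$ be the coefficient of $z^{nm+d-1}$ in $f$. It equals the coefficient of $z^{d-1}$ in $r_m$, so $\|\ell\|$ does not depend on $n$. Define
$$B'f=zf-\ell(f)z^{nm+d},\qquad B''f=zf-\ell(f)pq^m .$$
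The operator $B'$ is nilpotent. The difference $B'-B''$ has rank at most one. By (14) and the claim, its norm is less than $\delta/3$ for large $n$.

On the summand $\mathbb C^d$, the operator $B''$ acts as $B$. The other summand has the orthonormal basis $z^iq^j$, where $0\le i<n$ and $0\le j<m$. On this basis,
$$B''(z^iq^j)=z^{i+1}q^j\quad(i<n-1),\qquad B''(z^{n-1}q^j)=q^{j+1}+(z^n-q)q^j .$$
So $B''-B\oplus J_{nm}$ is the sum of two operators. One has rank one and norm $\|q^m\|=\|u\|$. The other is an orthogonal sum of $m$ operators of rank at most one, each of norm $|z^n-q|_2\le3G/m$. Therefore
$$\|B''-B\oplus J_{nm}\|_{\mathfrak S}\le\|u\|+3G\omega(m)/m<2\delta/3 .\qquad∎$$

**Lemma 5.** Let $B$ be a matrix with spectrum $\{\lambda\}$, where $\lambda>0$, and let $\delta>0$. There exist a normal matrix $A'$ with spectrum in $\{\lambda/4\le|z|\le2\lambda\}$ and a matrix $B'$ with spectrum $\{\lambda/2\}$ such that $\|B'-B\oplus A'\|_{\mathfrak S}<\delta$.

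*Proof.* Choose $m\ge4$ with $\lambda\omega(m)/m<\delta/2$. Put $r=\lambda/m$, $\lambda_j=\lambda-jr/2$ and $B_0=B$.

Suppose $B_{j-1}$ has spectrum $\{\lambda_{j-1}\}$. Then $(B_{j-1}-\lambda_jI)/r$ has spectrum $\{1/2\}$. Lemma 4 gives a matrix $B_j$ with spectrum $\{\lambda_j\}$ such that
$$\|B_j-B_{j-1}\oplus(\lambda_jI+rJ_{n_j})\|_{\mathfrak S}<\frac{\delta}{2m}.$$
Take $B'=B_m$ and $A'=\bigoplus_{j=1}^m(\lambda_jI+rZ_{n_j})$, where $Z_n$ is the unitary cyclic shift on $\mathbb C^n$. Replacing all the $J_{n_j}$ by $Z_{n_j}$ changes the direct sum by $r$ times a partial isometry of rank $m$. This change has $\mathfrak S$-norm $r\omega(m)<\delta/2$. ∎

*Proof of Theorem B.* Start with the $1\times1$ matrices $A_0=B_0=1$. Applying Lemma 5 repeatedly, we obtain for $l\ge1$
$$B_l=(B_{l-1}\oplus A_l)+K_l,\qquad \sigma(B_l)=\{2^{-l}\},\qquad \|K_l\|_{\mathfrak S}<\varepsilon2^{-2l-1}.$$
Here $A_l$ is a normal matrix with spectrum in $\{2^{-l-1}\le|z|\le2^{2-l}\}$.

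The operator $A=\bigoplus_{l\ge0}A_l$ is injective, compact and normal. The operator $K_l$ acts in the first $l+1$ summands, where $A^{-1}$ has norm at most $2^{l+1}$. So $S=\sum_{l\ge1}A^{-1}K_l$ converges in $\mathfrak S$, and $\|S\|\le\|S\|_{\mathfrak S}<\varepsilon$. In particular, $L=A(I+S)$ is injective.

Finally, $L$ is the norm limit of the operators $B_l\oplus A_{l+1}\oplus A_{l+2}\oplus\cdots$, whose spectral radii tend to $0$. A nonzero eigenvalue of the compact operator $L$ would be isolated in its spectrum. By continuity of Riesz projections, it would then be a limit of spectral points of these operators, which is impossible. Hence $L$ has no eigenvalues. ∎
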